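\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\bf High-dimensional classification by convex regularization\\ without design conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Convex penalties such as Lasso and Slope attain fast rates in sparse regression and classification under restricted eigenvalue conditions, which are commonly regarded as the price of convexity. We show that there is no such price. For every design matrix we construct a norm for which the penalized logistic maximum likelihood estimator satisfies an oracle inequality with leading constant one. Its misclassification excess risk has the minimax order, adaptively to the sparsity and to the low-noise parameter. The underlying result is geometric: every weighted family of subspaces admits a single norm with a large subdifferential at every point of every subspace, whatever the angles between them. In Gaussian regression the same norm gives the risk $(2+o(1))\sigma^2d_0\ln(d/d_0)$ for all designs, and the constant $2$ cannot be improved. We also treat random design, exact recovery and smooth nonlinear models. The norm is defined by an explicit iteration, but it is not claimed to be computable in polynomial time.
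\end{abstract}

\section{Introduction}\label{sec:intro}

A binary classifier predicts a label $Y\in\{0,1\}$ from a feature vector $x\in\R^d$. It is judged by its excess risk, the amount by which its misclassification probability exceeds that of the Bayes rule (see Devroye, Gy\"orfi and Lugosi, 1996). In logistic regression the log-odds of $Y=1$ equal $\beta^tx$, and the Bayes rule is $\eta^*(x)=I\{\beta^tx\ge0\}$. When $d$ is large compared with the sample size $n$, one assumes that only $d_0\ll d$ entries of $\beta$ are nonzero and penalizes the likelihood.

There are two main kinds of penalties. A complexity penalty charges for the number of selected features. Its theory was developed for Gaussian models by Birg\'e and Massart (2001) and for generalized linear models by Abramovich and Grinshtein (2016). Abramovich and Grinshtein (2019), whose paper is our starting point, showed that in logistic regression it gives an excess risk of order $\sqrt{d_0\ln(de/d_0)/n}$. They also showed that this order is minimax for the worst design and that it improves under a low-noise condition. Their fixed design bounds do not involve the correlations between the features.

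The second kind is a convex penalty, usually a norm. The main examples are Lasso (see van de Geer, 2008, for the logistic case) and Slope (Bogdan {\em et al.}, 2015). Su and Cand\`es (2016) proved that Slope attains the exact asymptotic minimax risk in linear regression with orthogonal or independent Gaussian features. Bellec, Lecu\'e and Tsybakov (2018) obtained the minimax order under a weighted restricted eigenvalue condition, and Abramovich and Grinshtein (2019) carried this over to classification. Such conditions exclude strongly correlated features.

It is widely held that every convex penalty needs some condition of this kind, and a series of negative results supports this view. Dalalyan, Hebiri and Lederer (2017) gave a design on which Lasso has only the slow rate $n^{-1/2}$ for the squared prediction error, however it is tuned. Zhang, Wainwright and Jordan (2017) extended this to a broad class of coordinate-separable penalties. Kelner {\em et al.} (2021, 2022) constructed Gaussian designs on which Lasso fails even after linear preconditioning. For matrices that are both sparse and of low rank, Oymak {\em et al.} (2015) showed that combinations of the usual norms are far from optimal. On the positive side, the guarantees of Traonmilin and Gribonval (2018) for general unions of subspaces depend on the coherence of the subspaces.

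The purpose of this paper is to show that convexity requires no design condition at all. For every design we construct a norm, independent of the responses and of $d_0$, that does the work of the complexity penalty. The penalized logistic estimator satisfies a Kullback--Leibler oracle inequality with leading constant one, in expectation and in deviation, and attains the minimax classification rates. The construction applies to any weighted family of subspaces, and so to the whole model selection framework of Birg\'e and Massart (2001). In sparse Gaussian regression it extends the upper bound of Su and Cand\`es (2016), with its constant, from their designs to all designs. A variant covers smooth nonlinear models, including sparse rank-one matrices.

Optimal rates for arbitrary designs were also known for aggregation methods, such as exponential screening (Rigollet and Tsybakov, 2011) and $Q$-aggregation (see Bellec, 2018). The latter is a convex program, but its variables are mixing weights on the fits of all the models. As far as we know, no such result was available for a likelihood penalized by a norm. There is no conflict with Celentano and Montanari (2022), whose barriers for convex penalties concern the exact limiting risk when $n$ and $d$ are proportional.

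Our result is statistical and does not give a fast algorithm. The construction involves all the models, and the results of Zhang, Wainwright and Jordan (2014) and Buhai, Ding and Tiegel (2024) indicate that no polynomial-time method is optimal for all designs. What we show is that such an obstruction cannot be attributed to convexity.

Two ideas in the proofs are known. The risk of a convex estimator is controlled by the distance from the noise to a subdifferential of the penalty (Oymak and Hassibi, 2016; see also Bellec and Tsybakov, 2017). A set of normals with large Gaussian measure is close to the noise; Chandrasekaran {\em et al.} (2012) used this for vertex-transitive polytopes, where symmetry makes all the normal cones equally large. The new step is to make all the relevant faces of a convex body large without any symmetry.

Section~\ref{sec:notation} sets up the notation, and Section~\ref{sec:norm} constructs the norm. Section~\ref{sec:bounds} gives the classification bounds for fixed design, and Section~\ref{sec:random} those for random design. Section~\ref{sec:ext} deals with Gaussian regression, exact recovery and nonlinear models. The proofs are collected in the Appendix.

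\section{Notation and preliminaries}\label{sec:notation}

Let $x_1,\dots,x_n\in\R^d$ be the rows of a deterministic matrix $X$ of rank $r\ge1$. We observe independent labels
\begin{equation}\label{eq:model}
Y_i\sim Bin(1,p_i),\qquad \ln\frac{p_i}{1-p_i}=\beta^tx_i,\qquad \|\beta\|_0\le d_0,
\end{equation}
where $\|\beta\|_0$ counts the nonzero entries and $1\le d_0\le d$. The columns of $X$ need not be normalized or linearly independent.

Put $b(t)=\ln(1+e^t)$. A vector of logits $\theta\in\R^n$ defines the probabilities $p_{\theta,i}=b'(\theta_i)$ and has log-likelihood $\ell(\theta)=\sum_i\{Y_i\theta_i-b(\theta_i)\}$. We write $kl(\cdot,\cdot)$ for the Kullback--Leibler divergence between two Bernoulli laws, and $KL(p,p')=n^{-1}\sum_i kl(p_i,p_i')$. The excess risk of a classifier $\widehat\eta$ is
\[
\cE_X(\widehat\eta,\eta^*)=\frac1n\sum_{i=1}^n|2p_i-1|\,P\{\widehat\eta(x_i)\ne\eta^*(x_i)\}.
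\]
We begin with the boundedness assumption of Abramovich and Grinshtein (2019). It is dropped in Theorem~\ref{th:unbounded}.

\begin{assumption}[\bf A]
For a given $0<\delta<1/2$, all $p_i$ lie in $[\delta,1-\delta]$. Equivalently, $\|X\beta\|_\infty\le C_0=\ln\frac{1-\delta}{\delta}$.
\end{assumption}

Throughout, $\|\cdot\|$ and $\dist$ are Euclidean, and $g$ is a standard Gaussian vector. For a subspace $V$, $P_V$ is the orthogonal projection and $\gamma_V$ is the standard Gaussian measure on $V$, with $\gamma=\gamma_{\R^n}$. Every norm on $\R^n$ has the form $N(u)=\max_{y\in K}\ip{y}{u}$ for a symmetric convex body $K$. Its subdifferential $\partial N(u)=\{y\in K:\ip{y}{u}=N(u)\}$ is the face of $K$ exposed by $u$. All our risk bounds are expressed through
\begin{equation}\label{eq:Gamma}
\Gamma(u)=\E\dist^2(g,\partial N(u)).
\end{equation}

For $\Gamma(u)$ to be small, the face must be both close to the origin and wide. Lasso shows how this can fail. Let the columns of $X$ be $e_1$ and $(e_1\pm\epsilon e_j)/\sqrt{1+\epsilon^2}$, $2\le j\le n$, with $\epsilon=n^{-1/2}$, and let $N(u)=\lambda\min\{\|\beta\|_1:X\beta=u\}$. Every $y\in\partial N(e_1)$ has $y_1=\lambda$ and $|y_j|\le\lambda\epsilon/2$ for $j\ge2$. Considering $\lambda\ge\sqrt n$ and $\lambda<\sqrt n$ separately, we see that $\Gamma(e_1)$ is at least of order $n$ for every $\lambda$, although $e_1$ is a single column.

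\section{A norm adapted to a family of models}\label{sec:norm}

Let $(V_m)$ be a finite or countable family of linear subspaces of $\R^n$, of dimensions $D_m$. Give them weights $w_m>0$ and radii $\rho_m$ such that
\begin{equation}\label{eq:kraft}
\sum_m e^{-w_m}<1,\qquad \rho_m=\sqrt{D_m+2}+\sqrt{2w_m}.
\end{equation}
Append the whole space $\R^n$ to the family, with the weight $w_*$ given by $e^{-w_*}=\frac12(1-\sum_me^{-w_m})$. Then (\ref{eq:kraft}) still holds.

For a closed convex set $K$, a subspace $V$ and a point $a\in V$, define
\begin{equation}\label{eq:f}
f_V(a;K)=e^{-\|a\|^2/2}\,\gam_{V^\perp}\{z\in V^\perp:\ a+z\in K\}.
\end{equation}
This measures the slice of $K$ that lies above $a$. Starting from $K_0=\R^n$, we repeatedly delete all the slices that are too small:
\begin{equation}\label{eq:prune}
K_{j+1}=\left\{y\in K_j:\ f_{V_m}(P_{V_m}y;K_j)\ge e^{-\rho_m^2/2}\ \text{ for all } m\right\},\qquad K=\bigcap_{j\ge0}K_j .
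\end{equation}

\begin{theorem}\label{th:norm}
For any family of subspaces with weights satisfying (\ref{eq:kraft}), the set $K$ in (\ref{eq:prune}) is a symmetric convex body. The norm $N(u)=\max_{y\in K}\ip{y}{u}$ satisfies
\[
\Gamma(u)\le D_m+\left(\sqrt{D_m+2}+\sqrt{2w_m}\right)^2\qquad\text{for all } m \text{ and all } u\in V_m .
\]
\end{theorem}

The bound has the form of a complexity penalty. It depends neither on the relative position of the subspaces nor on the location of $u$ in $V_m$.

The first step of (\ref{eq:prune}) gives $K_1=\{y:\|P_{V_m}y\|\le\rho_m\text{ for all }m\}$, which is the dual ball of the natural atomic norm. Its faces may be tiny, because nearby subspaces cut into each other's faces. The later steps remove such faces. Each deletion can make other slices small, so one might expect the process to consume everything. It does not, because each slice is deleted at most once and carries little mass at that moment. The same accounting is used in graph theory to find a subgraph of large minimum degree.

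To apply the theorem to a design $X$, take the span $V_M$ of the columns indexed by $M$, for every nonempty $M\subseteq\{1,\dots,d\}$, with $w_M=|M|\ln(de^2/|M|)$. Add the column space of $X$ with weight $1$. Since $\binom dk\le(de/k)^k$, the sum in (\ref{eq:kraft}) is at most $(e-1)^{-1}+e^{-1}<1$. We denote the resulting norm by $N_X$. Substituting these values in Theorem~\ref{th:norm} gives the following.

\begin{corollary}\label{cor:design}
For every $X$, every $1\le k\le d$ and every $\beta$ with $\|\beta\|_0\le k$, the norm $N_X$ satisfies
\[
\Gamma(X\beta)\le\Psi(k):=\min\left\{k+\left(\sqrt{k+2}+\sqrt{2k\ln\frac{de^2}{k}}\right)^2,\ 11r\right\}\le15\min\left(k\ln\frac{de}{k},\,r\right).
\]
\end{corollary}

\section{Excess risk bounds for an arbitrary design}\label{sec:bounds}

Define the estimator by the convex program
\begin{equation}\label{eq:est}
\widehat\beta\in\arg\min_{\widetilde\beta:\ \|X\widetilde\beta\|_\infty\le C_0}\left\{-\ell(X\widetilde\beta)+\sqrt{\pi/2}\;N_X(X\widetilde\beta)\right\}.
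\end{equation}
The fitted logits $X\widehat\beta$ are unique. Put $\widehat p=p_{X\widehat\beta}$ and $\widehat\eta(x)=I\{\widehat\beta^tx\ge0\}$. The first result does not require the logistic model to be correct.

\begin{theorem}\label{th:oracle}
Let $Y_i\sim Bin(1,p_i)$ be independent, with arbitrary $p_i\in[0,1]$, and let $X$ be arbitrary. For every $1\le k\le d$ and every $\widetilde\beta$ with $\|\widetilde\beta\|_0\le k$ and $\|X\widetilde\beta\|_\infty\le C_0$,
\[
\E KL(p,\widehat p)\le KL(p,p_{X\widetilde\beta})+\frac{\pi}{4\delta(1-\delta)}\,\frac{\Psi(k)}{n}.
\]
Moreover, for every $t>0$, with probability at least $1-e^{-t}$,
\[
KL(p,\widehat p)\le KL(p,p_{X\widetilde\beta})+\frac{\pi}{4\delta(1-\delta)}\,\frac{\big(\sqrt{\Psi(k)}+\sqrt{2t}\big)^2}{n}.
\]
\end{theorem}

Classification is easier when the probabilities stay away from $1/2$. The next assumption describes this, and is void for $h=0$.

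\begin{assumption}[\bf B]
For some $0\le h<1/2$, $|p_i-1/2|\ge h$ for all $i$.
\end{assumption}

\begin{corollary}\label{cor:class}
Consider the model (\ref{eq:model}) under Assumptions (A) and (B). For every design $X$,
\[
\cE_X(\widehat\eta,\eta^*)\le\min\left(5\sqrt{\varepsilon_n},\ \frac{12\,\varepsilon_n}{h}\right),\qquad
\varepsilon_n=\frac{\min\left(d_0\ln\frac{de}{d_0},\,r\right)}{\delta(1-\delta)\,n}.
\]
\end{corollary}

These are the orders that Abramovich and Grinshtein (2019, Theorems 1--4) obtained for the complexity penalty and matched by minimax lower bounds. The estimator (\ref{eq:est}) uses neither $d_0$ nor $h$. Their Kullback--Leibler bound for logistic Slope contains the inverse square of a restricted eigenvalue and lacks the minimum with $r$. Both losses disappear here.

Since Theorem~\ref{th:norm} allows any subspaces, we can also remove Assumption (A). The idea is to estimate the logits clipped to $[-1,1]$, which have the same signs as the true ones. Let $|M|=k\le\min(d,n)$. Call $\tau\in\{-1,0,1\}^n$ a {\em pattern} of $M$ if $\tau_i=I\{\beta^tx_i>1\}-I\{\beta^tx_i<-1\}$, $1\le i\le n$, for some $\beta$ supported on $M$. For each such pair take
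\[
V_{M,\tau}=\{c\tau+\mathrm{diag}(1-|\tau_i|)\,v:\ c\in\R,\ v\in V_M\},\qquad
w_{M,\tau}=k\ln\frac{de^2}{k}+k\ln\frac{2en}{k}.
\]
Let $N_X'$ be the norm of this family, and let $\widehat\theta$ minimize $-\ell(\theta)+\sqrt{\pi/2}\,N_X'(\theta)$ over $[-1,1]^n$. Let $\widehat\eta'$ assign the label $I\{\widehat\theta_i\ge0\}$ to the $i$th design point.

\begin{theorem}\label{th:unbounded}
Consider the model (\ref{eq:model}) with $d_0\le\min(d,n)$ under Assumption (B) alone. There is an absolute constant $C$ such that, for every $X$ and $\beta$,
\[
\cE_X(\widehat\eta',\eta^*)\le C\min\left(\sqrt{\varepsilon_n'},\ \frac{\varepsilon_n'}{h}\right),\qquad
\varepsilon_n'=\frac{d_0}{n}\ln\frac{e\max(d,n)}{d_0}.
\]
\end{theorem}

Thus, for $d\ge n$, a norm penalty attains the rate $\sqrt{d_0\ln(de/d_0)/n}$ with no assumption on the design or on the size of the coefficients. If $X$ has rank $n$, then $\widehat\theta$ lies in its column space and the classifier is linear.

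\section{Random design}\label{sec:random}

Now let $(X_i,Y_i)$, $i=1,\dots,n$, be independent copies of a pair $(X_0,Y_0)$ with
\begin{equation}\label{eq:random}
P(Y_0=1\mid X_0=x)=p(x)=b'(\beta^tx),\qquad\|\beta\|_0\le d_0 .
\end{equation}
The excess risk is $\cE(\widehat\eta,\eta^*)=P\{Y_0\ne\widehat\eta(X_0)\}-P\{Y_0\ne\eta^*(X_0)\}$. The counterparts of the two assumptions are as follows.

\begin{assumption}[\bf A1]
$\delta\le p(X_0)\le1-\delta$ almost surely.
\end{assumption}

\begin{assumption}[\bf B1]
For some $\alpha\ge0$ and $C_1>0$, $P(|p(X_0)-1/2|\le h)\le C_1h^\alpha$ for all $h>0$.
\end{assumption}

Suppose first that the law of $X_0$ is unknown. We then use a transductive rule, in which the point $x$ to be classified is added to the design. Let $X_+$ have the rows $X_1,\dots,X_n,x$, and let $\omega_1,\dots,\omega_n\in\{0,1\}$ be independent fair coin tosses. Minimize
\begin{equation}\label{eq:trans}
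\sum_{i=1}^n\omega_i\{b(\theta_i)-Y_i\theta_i\}+\sqrt{2\pi}\,N_{X_+}(\theta)
\end{equation}
over all $\theta$ in the column space of $X_+$ with $\|\theta\|_\infty\le C_0$. Let $\widehat\theta$ be the minimizer of least Euclidean norm, and put $\widehat\eta_+(x)=I\{\widehat\theta_{n+1}\ge0\}$.

\begin{theorem}\label{th:random}
Consider the model (\ref{eq:random}) under Assumptions (A1) and (B1). For every law of $X_0$,
\[
\cE(\widehat\eta_+,\eta^*)\le C\left(\frac{d_0\ln\frac{de}{d_0}}{\delta(1-\delta)\,n}\right)^{\frac{\alpha+1}{\alpha+2}},
\]
where $C$ depends only on $C_1$.
\end{theorem}

This is the rate in Theorem 7 of Abramovich and Grinshtein (2019). It is obtained here with a convex penalty, without bounded support, and without the factor involving the smallest eigenvalue of $\E X_0X_0^t$.

The rule $\widehat\eta_+$ need not be linear in $x$. For Gaussian features with a known covariance matrix, a single linear classifier suffices.

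\begin{theorem}\label{th:gaussdesign}
Consider the model (\ref{eq:random}) with $X_0\sim\mathcal N(0,\Sigma)$, where $\Sigma$ is positive definite and $\beta^t\Sigma\beta\le B^2$. Let $\widehat\beta$ minimize
\[
\sum_{i=1}^n\{b(\widetilde\beta^tX_i)-Y_i\widetilde\beta^tX_i\}+2\sqrt n\,N_{\Sigma^{1/2}}(\Sigma^{1/2}\widetilde\beta)\qquad\text{subject to}\quad\widetilde\beta^t\Sigma\widetilde\beta\le B^2 .
\]
Then the classifier $I\{\widehat\beta^tx\ge0\}$ has excess risk at most $C\sqrt{d_0\ln(de/d_0)/n}$, where $C$ depends only on $B$ and not on $\Sigma$.
\end{theorem}

\section{Gaussian regression and nonlinear models}\label{sec:ext}

Under Gaussian noise the bound of Theorem~\ref{th:norm} passes to the risk with no loss in the constant.

\begin{theorem}\label{th:gauss}
Let $N$ be the norm of Theorem~\ref{th:norm}.
\begin{enumerate}
\item Let $y=\mu+\sigma g$ with an arbitrary $\mu\in\R^n$, and let $\widehat\mu$ minimize $\frac12\|y-v\|^2+\sigma N(v)$ over the span of the given subspaces $V_m$. Then
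\[
\E\|\widehat\mu-\mu\|^2\le\inf_m\left\{\dist^2(\mu,V_m)+\sigma^2(D_m+\rho_m^2)\right\}.
\]
\item Let $u\in V_m$ and $t>0$. Let $G$ be a $q\times n$ matrix of independent standard Gaussian entries, with $q\ge1+\big(\sqrt{D_m+\rho_m^2}+\sqrt{2t}\big)^2$. Then, with probability at least $1-e^{-t}$, $u$ is the unique minimizer of $N(v)$ subject to $Gv=Gu$.
\end{enumerate}
\end{theorem}

Taking $N=N_X$ and $\mu=X\beta$ in the first part gives the next bound.

\begin{corollary}\label{cor:sharp}
As $d/d_0\to\infty$,
\[
\sup_{n,\,X}\ \sup_{\|\beta\|_0\le d_0}\E\|\widehat\mu-X\beta\|^2\le(2+o(1))\,\sigma^2d_0\ln\frac d{d_0}.
\]
\end{corollary}

For $X=I_d$ no estimator has a smaller constant (Donoho {\em et al.}, 1992; see also Su and Cand\`es, 2016). Being a proximal map, $y\mapsto\widehat\mu$ is $1$-Lipschitz, whereas subset selection is discontinuous.

The second part, applied to $N_{\Sigma^{1/2}}$, shows that norm minimization recovers any given $d_0$-sparse vector with high probability from $(2+o(1))d_0\ln(d/d_0)$ noiseless observations with $\mathcal N(0,\Sigma)$ features. This holds for every positive definite $\Sigma$, in contrast with the lower bounds of Kelner {\em et al.} (2021, 2022) for preconditioned Lasso.

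Some models, such as those of low rank, are not countable unions of subspaces. A variational form of the construction covers them at a logarithmic cost. Let $\Phi_m:T_m\to\R^n$ be finitely many maps, each twice continuously differentiable near a compact convex set $T_m\subset\R^{D_m}$. Suppose that, for all $t\in T_m$, a number $\Lambda\ge1$ bounds $\|t\|$, $\|\Phi_m(t)\|$, and the norms of the first and second derivatives of $\Phi_m$ along any unit vector. Let $J_m(t)$ be the $(D_m+1)$-dimensional volume of the parallelepiped spanned by $\Phi_m(t)$ and its $D_m$ partial derivatives.

\begin{theorem}\label{th:smooth}
If $\sum_me^{-w_m}\le1$, there is a norm on $\R^n$ such that
\[
\Gamma(c\,\Phi_m(t))\le(D_m+1)\{10+\ln(n\Lambda^6)\}+2w_m+2\ln\frac1{J_m(t)}
\]
for all $m$, all $c\ne0$ and all $t\in T_m$ with $J_m(t)>0$.
\end{theorem}

The proofs of Theorems~\ref{th:oracle} and~\ref{th:gauss} use the norm only through $\Gamma$, so they apply to this norm as well.

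As an example, consider the nonzero $d\times d$ matrices $v_1v_2^t$ with $\|v_1\|_0,\|v_2\|_0\le k$, where $d\ge2$. Divide each factor by an entry of largest modulus. The matrix becomes a multiple of $(e_i+t_1)(e_j+t_2)^t$, where $t_1$ and $t_2$ each have $k-1$ free coordinates in $[-1,1]$. There are at most $d^{2k}$ such parametrizations, so we may take $n=d^2$, $D_m=2k-2$, $\Lambda=2k$ and $w_m=2k\ln d$. The entries in row $i$ and column $j$ give a triangular minor equal to one, so $J_m\ge1$ by the Cauchy--Binet formula. Hence a single norm recovers any given matrix of this form from $O(k\ln d)$ Gaussian measurements.

Combinations of the $\ell_1$ and nuclear norms need at least of order $\min(k^2,d)$ measurements (Oymak {\em et al.}, 2015). The bound of Richard, Obozinski and Vert (2014) for the atomic norm deteriorates when the factors have small nonzero entries.

\section*{Appendix}

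We use the following classical facts.
\begin{itemize}
\item[(F1)] Marginals of log-concave functions are log-concave (Pr\'ekopa, 1973).
\item[(F2)] Any probability measure $\nu$ can be coupled with a standard Gaussian measure $\gamma$ so that the mean squared distance is at most twice the Kullback--Leibler divergence of $\nu$ from $\gamma$ (Talagrand, 1996). Taking $\nu=\gamma(\cdot\mid F)$ gives $\E\dist^2(g,F)\le2\ln(1/\gamma(F))$.
\item[(F3)] If $\phi$ is $1$-Lipschitz, then $\E e^{s(\phi(g)-\E\phi(g))}\le e^{s^2/2}$ for all real $s$. Hence $P\{\phi(g)\ge\E\phi(g)+\sqrt{2t}\}\le e^{-t}$ (Gaussian concentration).
\end{itemize}

\subsection*{Appendix A: Proof of Theorem~\ref{th:norm}}

Let $K$ be closed, convex and symmetric. The function $f_V(\cdot\,;K)$ is even and is bounded by $e^{-\|a\|^2/2}$. It is log-concave by (F1). It is upper semicontinuous by Fatou's lemma, because $K$ is closed. By Fubini's theorem, for every Borel set $B\subseteq V$,
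\begin{equation}\label{eq:fubini}
\gamma\{y\in K:P_Vy\in B\}=(2\pi)^{-\dim V/2}\int_Bf_V(a;K)\,da .
\end{equation}

\begin{lemma}\label{lem:slice}
Let $K$ be a symmetric convex body and $N(u)=\max_{y\in K}\ip{y}{u}$. Suppose that $u,a\in V$, $\ip{a}{u}=N(u)$ and $f_V(a;K)>0$. Then $\Gamma(u)\le\dim V+2\ln(1/f_V(a;K))$.
\end{lemma}

\begin{proof}
Let $F=\{z\in V^\perp:a+z\in K\}$. Since $u\in V$, every point of $a+F$ has inner product $N(u)$ with $u$. Therefore $a+F\subseteq\partial N(u)$. By (F2) in $V^\perp$,
\[
\Gamma(u)\le\E\|P_Vg-a\|^2+\E\dist^2(P_{V^\perp}g,F)\le\dim V+\|a\|^2+2\ln\frac1{\gamma_{V^\perp}(F)} .
\]
By (\ref{eq:f}), this is the claimed bound.
\end{proof}

We now prove the theorem. Put
\[
A_{m,j}=\{a\in V_m:f_{V_m}(a;K_j)\ge e^{-\rho_m^2/2}\}\quad(j\ge0),\qquad A_{m,-1}=V_m .
\]
By induction on $j$ and the properties listed above, all $K_j$ and $A_{m,j}$ are closed, convex and symmetric, and they decrease with $j$. Hence $K$ is closed, convex and symmetric. It is bounded, because $\R^n$ belongs to the family and $A_{m,0}$ is a ball.

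Next we bound the deleted mass. For a fixed $m$, the sets $B_{m,j}=A_{m,j-1}\setminus A_{m,j}$, $j\ge0$, are disjoint. On $B_{m,j}$ we have
\[
f_{V_m}(a;K_j)\le\min\{e^{-\|a\|^2/2},\,e^{-\rho_m^2/2}\}.
\]
A point $y\in K_j$ has $P_{V_m}y\in A_{m,j-1}$ for all $m$. If $y\notin K_{j+1}$, then $P_{V_m}y\in B_{m,j}$ for some $m$. So (\ref{eq:fubini}) gives
\begin{align*}
1-\gamma(K)=\sum_{j\ge0}\gamma(K_j\setminus K_{j+1})
&\le\sum_m\sum_{j\ge0}(2\pi)^{-D_m/2}\int_{B_{m,j}}f_{V_m}(a;K_j)\,da\\
&\le\sum_m(2\pi)^{-D_m/2}\int_{V_m}\min\{e^{-\|a\|^2/2},\,e^{-\rho_m^2/2}\}\,da\\
&=\sum_m\E\min\left\{1,\,e^{-(\rho_m^2-\chi^2_{D_m})/2}\right\}
=\sum_mP\{\chi^2_{D_m+2}\ge\rho_m^2\}.
\end{align*}
The last equality uses $P(\chi_2^2\ge s)=\min(1,e^{-s/2})$. By (F3) for the Euclidean norm in $\R^{D_m+2}$, the $m$th term is at most $e^{-w_m}$. Hence $\gamma(K)>0$. Thus $K$ has nonempty interior and $N$ is a norm.

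Finally, let $u\in V_m$. Choose $y\in K$ with $\ip{y}{u}=N(u)$ and put $a=P_{V_m}y$, so that $\ip{a}{u}=N(u)$. Since $y$ is never deleted, $f_{V_m}(a;K_j)\ge e^{-\rho_m^2/2}$ for all $j$. The slices of $K_j$ above $a$ decrease to the slice of $K$, so $f_{V_m}(a;K)\ge e^{-\rho_m^2/2}$. Lemma~\ref{lem:slice} gives $\Gamma(u)\le D_m+\rho_m^2$. \qed

\subsection*{Appendix B: Bounds for fixed design}

Let $N$ be a norm and $\lambda,\kappa>0$. For $s\in\partial N(u)$ we have $N(v)-N(u)\ge\ip{s}{v-u}$. Also, $\ip{\xi-\lambda s}{v-u}-\frac\kappa2\|v-u\|^2\le\|\xi-\lambda s\|^2/(2\kappa)$. Minimizing over $s$, we get for all $\xi,u,v$
\begin{equation}\label{eq:offset}
\ip{\xi}{v-u}-\lambda\{N(v)-N(u)\}-\frac\kappa2\|v-u\|^2\le\frac1{2\kappa}\dist^2(\xi,\lambda\,\partial N(u)).
\end{equation}

\begin{lemma}\label{lem:basic}
Let $F$ be $\kappa$-strongly convex on a closed convex set $\Theta$, and let $\widehat v$ minimize $F(v)-\ip{\xi}{v}+\lambda N(v)$ over $\Theta$. Then, for every $u\in\Theta$,
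\[
F(\widehat v)\le F(u)+\frac1{2\kappa}\dist^2(\xi,\lambda\,\partial N(u)).
\]
\end{lemma}

\begin{proof}
The objective is $\kappa$-strongly convex, so its value at $u$ exceeds its minimum by at least $\frac\kappa2\|\widehat v-u\|^2$. After rearranging, $F(\widehat v)-F(u)$ is at most the left side of (\ref{eq:offset}) with $v=\widehat v$.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $\xi$ have independent centered coordinates in $[-1,1]$. Then $\E\phi(\xi)\le\E\phi(\sqrt{\pi/2}\,g)$ for every nonnegative convex function $\phi$ on $\R^n$.
\end{lemma}

\begin{proof}
A convex function on $[-1,1]$ lies below its chord. Hence replacing the $\xi_i$, one at a time, by independent random signs $\epsilon_i$ cannot decrease $\E\phi$. Take $\epsilon_i=\mathrm{sign}(g_i)$. Then $\epsilon=\E(\sqrt{\pi/2}\,g\mid\epsilon)$, and Jensen's inequality completes the proof.
\end{proof}

\subsubsection*{B1: Proof of Theorem~\ref{th:oracle}}

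Put $\xi=Y-p$, $\lambda=\sqrt{\pi/2}$, $\kappa=\delta(1-\delta)$ and $F(\theta)=nKL(p,p_\theta)$. Up to an additive constant, $-\ell(\theta)=F(\theta)-\ip{\xi}{\theta}$. Since $b''\ge\kappa$ on $[-C_0,C_0]$, the function $F$ is $\kappa$-strongly convex on $[-C_0,C_0]^n$.

Let $\Theta$ be any closed convex subset of this cube, let $N$ be any norm, and let $\widehat\theta$ minimize $-\ell+\lambda N$ over $\Theta$. Fix $u\in\Theta$ and write $Z=\dist(\xi,\lambda\,\partial N(u))$. Lemma~\ref{lem:basic} gives $F(\widehat\theta)-F(u)\le Z^2/(2\kappa)$. The distance to a convex set is a convex function, so $\E Z^2\le\lambda^2\Gamma(u)$ by Lemma~\ref{lem:compare}. Therefore
\begin{equation}\label{eq:general}
\E F(\widehat\theta)-F(u)\le\frac{\pi}{4\kappa}\,\Gamma(u).
\end{equation}
For $s>0$, Lemma~\ref{lem:compare} and (F3) also give
\[
\E e^{sZ/\lambda}\le\E e^{s\dist(g,\partial N(u))}\le e^{s\sqrt{\Gamma(u)}+s^2/2}.
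\]
By Markov's inequality, $Z\le\lambda(\sqrt{\Gamma(u)}+\sqrt{2t})$ with probability at least $1-e^{-t}$.

It remains to take for $\Theta$ the intersection of the cube with the column space of $X$, to put $N=N_X$ and $u=X\widetilde\beta$, and to apply Corollary~\ref{cor:design}. \qed

\subsubsection*{B2: Proof of Corollary~\ref{cor:class}}

Theorem~\ref{th:oracle} with $\widetilde\beta=\beta$ gives $\E KL(p,\widehat p)\le12\varepsilon_n$. If $\widehat\eta(x_i)\ne\eta^*(x_i)$, then $|p_i-1/2|\le|\widehat p_i-p_i|$. By Pinsker's inequality,
\begin{equation}\label{eq:pinsker}
(2p_i-1)^2\,I\{\widehat\eta(x_i)\ne\eta^*(x_i)\}\le2\,kl(p_i,\widehat p_i).
\end{equation}
The Cauchy--Schwarz inequality now gives $\cE_X\le\sqrt{2\E KL(p,\widehat p)}$. Dividing (\ref{eq:pinsker}) by $|2p_i-1|\ge2h$ gives $\cE_X\le\E KL(p,\widehat p)/h$ for $h>0$. \qed

\subsubsection*{B3: Proof of Theorem~\ref{th:unbounded}}

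The sets $\{z\in\R^k:\beta^tz>1\}$, $\beta\in\R^k$, form a class of VC-dimension $k$ (Wenocur and Dudley, 1981). A pattern of $M$ is determined by the trace of such a set on the $2n$ points $\pm x_i$, restricted to the coordinates in $M$. By Sauer's lemma, $M$ has at most $(2en/k)^k$ patterns. Hence $\sum e^{-w_{M,\tau}}\le\sum_{k\ge1}e^{-k}<1$, and the norm $N_X'$ is well defined.

Let $u$ be the vector $X\beta$ clipped to $[-1,1]^n$. It belongs to some $V_{M,\tau}$ with $|M|=d_0$, and this subspace has dimension at most $d_0+1$. By Theorem~\ref{th:norm}, $\Gamma(u)\le Cn\varepsilon_n'$.

The function $F(\theta)=nKL(p,p_\theta)$ is a sum of convex functions of single coordinates, minimized at $\theta_i=\beta^tx_i$. So $u$ minimizes $F$ over the cube. By strong convexity, $F(\widehat\theta)-F(u)\ge\frac12b''(1)\|\widehat\theta-u\|^2$. Together with (\ref{eq:general}) for $C_0=1$, this gives $\E\|\widehat\theta-u\|^2\le Cn\varepsilon_n'$ with another absolute constant $C$.

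If $\widehat\eta'$ and $\eta^*$ disagree at the $i$th point, then
\[
|2p_i-1|=\tanh(|\beta^tx_i|/2)\le|u_i|\le|\widehat\theta_i-u_i|.
\]
Thus (\ref{eq:pinsker}) holds with $(\widehat\theta_i-u_i)^2$ on the right, and we conclude as in B2. \qed

\subsection*{Appendix C: Bounds for random design}

The next lemma is the usual symmetrization and contraction argument (Ledoux and Talagrand, 1991), with the penalty kept inside the supremum. Here $\epsilon_i$ are random signs, independent of each other and of everything else.

\begin{lemma}\label{lem:erm}
Let $(z_i,L_i)$ be finitely many independent pairs, where $z_i$ is an integrable random vector and $L_i$ is a random $1$-Lipschitz function on $\R$. Let $\Theta$ be compact and convex, $u\in\Theta$, and $\Delta_i(v)=L_i(z_i^tv)-L_i(z_i^tu)$. Suppose that, for some $c,\lambda>0$,
\begin{itemize}
\item[(i)] $R(v):=\sum_i\E\Delta_i(v)\ge\frac c2\|v-u\|^2$ for all $v\in\Theta$;
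\item[(ii)] $\E\phi(2\sum_i\epsilon_iz_i)\le\E\phi(\lambda g)$ for all nonnegative convex $\phi$.
\end{itemize}
Then a minimizer $\widehat v$ of $\sum_iL_i(z_i^tv)+\lambda N(v)$ over $\Theta$ satisfies $\E R(\widehat v)\le2\lambda^2\Gamma(u)/c$.
\end{lemma}

\begin{proof}
Put $H(v)=\lambda\{N(v)-N(u)\}+\frac c4\|v-u\|^2$. By (i) and the definition of $\widehat v$,
\[
\tfrac12R(\widehat v)\le R(\widehat v)-\tfrac c4\|\widehat v-u\|^2\le\sup_{v\in\Theta}\Big\{\sum_i(\E\Delta_i(v)-\Delta_i(v))-H(v)\Big\}.
\]
Let $\Delta_i'$ be independent copies of $\Delta_i$. The expectation of the right side is at most
\[
\E\sup_{v\in\Theta}\Big\{\sum_i\epsilon_i(\Delta_i'(v)-\Delta_i(v))-H(v)\Big\}\le\E\sup_{v\in\Theta}\Big\{2\sum_i\epsilon_i\Delta_i(v)-H(v)\Big\}.
\]
Condition on everything except one sign $\epsilon_i$, and let $W(v)$ collect the other terms. The conditional expectation of the last supremum equals
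\[
\sup_{v,v'\in\Theta}\left\{\Delta_i(v)-\Delta_i(v')+\tfrac12W(v)+\tfrac12W(v')\right\}.
\]
Here $\Delta_i(v)-\Delta_i(v')\le|z_i^t(v-v')|$, and the absolute value can be dropped by the symmetry between $v$ and $v'$. So replacing $\Delta_i(v)$ by $z_i^t(v-u)$ does not decrease the expectation. Do this for each $i$ in turn, and apply (\ref{eq:offset}) with $\kappa=c/2$ and then (ii):
\[
\tfrac12\E R(\widehat v)\le\frac1c\,\E\dist^2\Big(2\sum_i\epsilon_iz_i,\ \lambda\,\partial N(u)\Big)\le\frac{\lambda^2\Gamma(u)}c.\qedhere
\]
\end{proof}

\subsubsection*{C1: Proof of Theorem~\ref{th:random}}

The iteration (\ref{eq:prune}) commutes with orthogonal maps. Hence permuting the rows of $X_+$ permutes the arguments of $N_{X_+}$. The norm is also measurable in $X_+$: on each set of matrices where the dimensions of all $V_M$ are constant, the sets $K_j$ have closed graphs, by induction and Fatou's lemma.

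Let $(X_{n+1},Y_{n+1})$ be the new observation, and toss one more coin $\omega_{n+1}$. Let $\widetilde\theta$ be defined as $\widehat\theta$, with the sum in (\ref{eq:trans}) extended to $i=n+1$. On the event $\omega_{n+1}=0$ we have $\widetilde\theta=\widehat\theta$.

Conditionally on $X_+$, apply Lemma~\ref{lem:erm} with $z_i=e_i$, $L_i(t)=\omega_i\{b(t)-Y_it\}$ and $u=X_+\beta$. Here $R(v)=\frac12\sum_ikl(p(X_i),b'(v_i))$, so (i) holds with $c=\kappa/2$, where $\kappa=\delta(1-\delta)$. By Lemma~\ref{lem:compare}, (ii) holds with $\lambda=\sqrt{2\pi}$. Since $\Gamma(u)\le15d_0\ln(de/d_0)$,
\[
\E\sum_{i=1}^{n+1}kl(p(X_i),b'(\widetilde\theta_i))\le\frac{240\pi}{\kappa}\,d_0\ln\frac{de}{d_0}.
\]
The $n+1$ terms are nonnegative and, by exchangeability, have equal expectations. Restricting the last one to the event $\omega_{n+1}=0$, which has probability $1/2$, gives
\[
\E\,kl(p(X_{n+1}),b'(\widehat\theta_{n+1}))\le\varepsilon:=\frac{480\pi}{\kappa n}\,d_0\ln\frac{de}{d_0}.
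\]
Split the excess risk according to whether $|p(X_{n+1})-1/2|\le h$. Assumption (B1) and (\ref{eq:pinsker}) give $\cE\le2C_1h^{\alpha+1}+\varepsilon/h$. Take $h=\varepsilon^{1/(\alpha+2)}$. \qed

\subsubsection*{C2: Proof of Theorem~\ref{th:gaussdesign}}

Apply Lemma~\ref{lem:erm} with the standard Gaussian vectors $z_i=\Sigma^{-1/2}X_i$, and with $L_i(t)=b(t)-Y_it$, $u=\Sigma^{1/2}\beta$ and $\Theta=\{\|v\|\le B\}$. Condition (ii) holds with equality for $\lambda=2\sqrt n$.

For $v\in\Theta$ and a unit vector $s$, the Chebyshev and Cauchy--Schwarz inequalities give
\[
\E\,(g^ts)^2I\{|g^tv|>4B\}\le\sqrt3/4<1/2 .
\]
Hence $\E\,b''(g^tv)(g^ts)^2\ge\frac12b''(4B)$. Since $\nabla R(u)=0$, condition (i) holds with $c=\frac n2b''(4B)$. Now $R(v)/n=\E\,kl(b'(g^tu),b'(g^tv))$, and the lemma bounds $\E R(\widehat v)/n$ by $16\Psi(d_0)/(nb''(4B))$. The claim follows from (\ref{eq:pinsker}) and the Cauchy--Schwarz inequality. \qed

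\subsection*{Appendix D: Proof of Theorem~\ref{th:gauss}}

For the first part, apply Lemma~\ref{lem:basic} with $F(v)=\frac12\|v-\mu\|^2$, $\kappa=1$, $\xi=\sigma g$, $\lambda=\sigma$ and $u=P_{V_m}\mu$. This gives
\[
\|\widehat\mu-\mu\|^2\le\|u-\mu\|^2+\sigma^2\dist^2(g,\partial N(u)).
\]
Take expectations and use Theorem~\ref{th:norm}.

For the second part, let $\Omega$ be the closed set of unit vectors $z$ such that $\ip{s}{z}\le0$ for all $s\in\partial N(u)$. If $v\ne u$ and $N(v)\le N(u)$, then $(v-u)/\|v-u\|\in\Omega$. So we may assume that $\Omega$ is nonempty, and it suffices to show that $\min_{z\in\Omega}\|Gz\|>0$.

For $z\in\Omega$ we have $\ip{g}{z}\le\dist(g,\partial N(u))$. The inequality of Gordon (1988) states that
\[
\E\min_{z\in\Omega}\|Gz\|\ge\E\sqrt{\chi^2_q}-\E\max_{z\in\Omega}\ip{g}{z}.
\]
The right side is at least $\sqrt{q-1}-\sqrt{\Gamma(u)}\ge\sqrt{2t}$. The minimum is a $1$-Lipschitz function of the entries of $G$, so by (F3) it vanishes with probability at most $e^{-t}$. \qed

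\subsection*{Appendix E: Proof of Theorem~\ref{th:smooth}}

We choose $K$ to maximize its Gaussian measure minus the volumes of some low-dimensional sets. This is in the spirit of the variational solution of Minkowski's problem on the facet areas of a polytope.

Put $R=2\sqrt n$ and $S=4R\Lambda^3$. For $\|y\|\le R$, the function
\[
F_{m,y}(t)=\ip{y}{\Phi_m(t)}+\tfrac12R\Lambda\|t\|^2
\]
is convex on $T_m$, and there $\|\nabla F_{m,y}\|\le2R\Lambda^2$ and $|F_{m,y}|\le2R\Lambda^3$. So each of its tangent planes $t\mapsto\zeta_0+\ip{\zeta}{t}$ has coefficients $(\zeta_0,\zeta)\in[-S,S]^{D_m+1}$. For a nonempty symmetric compact convex subset $K$ of the ball of radius $R$, define
\[
Q_m(K)=\Big\{(\zeta_0,\zeta)\in[-S,S]^{D_m+1}:\ \zeta_0+\ip{\zeta}{t}\le\max_{y\in K}F_{m,y}(t)\ \text{ for all }t\in T_m\Big\}
\]
and
\[
\mathcal F(K)=\gamma(K)-\sum_m\nu_m\vol Q_m(K),\qquad\nu_m=\tfrac12e^{-w_m}(2S)^{-D_m-1}.
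\]

The sets $Q_m(K)$ increase with $K$. For each $\zeta$, the upper limit on $\zeta_0$ is a $\Lambda$-Lipschitz function of $K$ in the Hausdorff metric, so $\vol Q_m(K)$ is continuous in $K$. The Gaussian measure is also continuous on compact convex sets. By Blaschke's selection theorem, $\mathcal F$ has a maximizer $K$. The whole ball has Gaussian measure at least $3/4$ by Markov's inequality, so $\mathcal F(K)\ge3/4-1/2>0$. Hence $\gamma(K)>0$, and $N(u)=\max_{y\in K}\ip{y}{u}$ is a norm.

Fix $m$ and $t_0\in T_m$ with $J=J_m(t_0)>0$, and put $u=\Phi_m(t_0)$. Since $\partial N(cu)=\mathrm{sign}(c)\,\partial N(u)$, it suffices to bound $\Gamma(u)$. Let $V$ be the span of $u$ and the partial derivatives $\partial_j\Phi_m(t_0)$, so that $\dim V=D_m+1$. Let $A(y)$ be the vector of coefficients of the tangent plane of $F_{m,y}$ at $t_0$. The map $A$ is affine. Its linear part takes the inner products of $y$ with
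\[
u-\sum_jt_{0,j}\,\partial_j\Phi_m(t_0),\qquad\partial_1\Phi_m(t_0),\ \dots,\ \partial_{D_m}\Phi_m(t_0).
\]
Thus $A(y)$ depends only on $P_Vy$, and $A$ multiplies volumes in $V$ by $J$.

For $0<s<N(u)$, consider the cap and the truncated body
\[
C_s=\{y\in K:\ip{y}{u}>N(u)-s\},\qquad K^s=K\setminus(C_s\cup-C_s).
\]
Let $y\in C_s$. The tangent plane of $F_{m,y}$ lies below $F_{m,y}$ on $T_m$, so $A(y)\in Q_m(K)$. Its value at $t_0$ is $F_{m,y}(t_0)$, which exceeds $\max_{y'\in K^s}F_{m,y'}(t_0)$, so $A(y)\notin Q_m(K^s)$. The inequality $\mathcal F(K)\ge\mathcal F(K^s)$ therefore gives
\[
2\gamma(C_s)\ge\nu_m\{\vol Q_m(K)-\vol Q_m(K^s)\}\ge\nu_m\vol A(C_s)=\nu_mJ\vol(P_VC_s).
\]
The cap has nonempty interior, so $\vol(P_VC_s)>0$. By (\ref{eq:fubini}) there is a point $a_s\in P_VC_s$ with $f_V(a_s;K)\ge\nu_mJ/2$.

Let $a$ be a limit point of $a_s$ as $s\to0$. Then $\ip{a}{u}=N(u)$, and $f_V(a;K)\ge\nu_mJ/2$ by upper semicontinuity. Lemma~\ref{lem:slice} yields
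\[
\Gamma(u)\le(D_m+1)\{1+\ln(256\,n\Lambda^6)\}+2\ln4+2w_m+2\ln(1/J).
\]
Since $1+\ln256+2\ln4<10$, the theorem follows. \qed

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}\setlength{\parsep}{2pt}}
\small
\item Abramovich, F. and Grinshtein, V. (2016). Model selection and minimax estimation in generalized linear models. {\em IEEE Trans. Inform. Theory} {\bf 62}.
\item Abramovich, F. and Grinshtein, V. (2019). High-dimensional classification by sparse logistic regression. {\em IEEE Trans. Inform. Theory} {\bf 65}; arXiv:1706.08344.
\item Bellec, P. (2018). Optimal bounds for aggregation of affine estimators. {\em Ann. Statist.} {\bf 46}.
\item Bellec, P., Lecu\'e, G. and Tsybakov, A. (2018). Slope meets Lasso: improved oracle bounds and optimality. {\em Ann. Statist.} {\bf 46}.
\item Bellec, P. and Tsybakov, A. (2017). Bounds on the prediction error of penalized least squares estimators with convex penalty. In {\em Modern Problems of Stochastic Analysis and Statistics}, Springer.
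\item Birg\'e, L. and Massart, P. (2001). Gaussian model selection. {\em J. Eur. Math. Soc.} {\bf 3}.
\item Bogdan, M., van den Berg, E., Sabatti, C., Su, W. and Cand\`es, E. (2015). SLOPE: adaptive variable selection via convex optimization. {\em Ann. Appl. Stat.} {\bf 9}.
\item Buhai, R.-D., Ding, J. and Tiegel, S. (2024). Computational-statistical gaps for improper learning in sparse linear regression. arXiv:2402.14103.
\item Celentano, M. and Montanari, A. (2022). Fundamental barriers to high-dimensional regression with convex penalties. {\em Ann. Statist.} {\bf 50}.
\item Chandrasekaran, V., Recht, B., Parrilo, P. and Willsky, A. (2012). The convex geometry of linear inverse problems. {\em Found. Comput. Math.} {\bf 12}.
\item Dalalyan, A., Hebiri, M. and Lederer, J. (2017). On the prediction performance of the Lasso. {\em Bernoulli} {\bf 23}.
\item Devroye, L., Gy\"orfi, L. and Lugosi, G. (1996). {\em A Probabilistic Theory of Pattern Recognition}. Springer.
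\item Donoho, D., Johnstone, I., Hoch, J. and Stern, A. (1992). Maximum entropy and the nearly black object. {\em J. Roy. Statist. Soc. B} {\bf 54}.
\item Gordon, Y. (1988). On Milman's inequality and random subspaces which escape through a mesh in $\R^n$. {\em Lecture Notes in Math.} {\bf 1317}.
\item Kelner, J., Koehler, F., Meka, R. and Rohatgi, D. (2021). On the power of preconditioning in sparse linear regression. {\em Proc. FOCS}.
\item Kelner, J., Koehler, F., Meka, R. and Rohatgi, D. (2022). Distributional hardness against preconditioned Lasso via erasure-robust designs. arXiv:2203.02824.
\item Ledoux, M. and Talagrand, M. (1991). {\em Probability in Banach Spaces}. Springer.
\item Oymak, S. and Hassibi, B. (2016). Sharp MSE bounds for proximal denoising. {\em Found. Comput. Math.} {\bf 16}.
\item Oymak, S., Jalali, A., Fazel, M., Eldar, Y. and Hassibi, B. (2015). Simultaneously structured models with application to sparse and low-rank matrices. {\em IEEE Trans. Inform. Theory} {\bf 61}.
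\item Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. {\em Acta Sci. Math. (Szeged)} {\bf 34}.
\item Richard, E., Obozinski, G. and Vert, J.-P. (2014). Tight convex relaxations for sparse matrix factorization. {\em Proc. NIPS}.
\item Rigollet, P. and Tsybakov, A. (2011). Exponential screening and optimal rates of sparse estimation. {\em Ann. Statist.} {\bf 39}.
\item Su, W. and Cand\`es, E. (2016). SLOPE is adaptive to unknown sparsity and asymptotically minimax. {\em Ann. Statist.} {\bf 44}.
\item Talagrand, M. (1996). Transportation cost for Gaussian and other product measures. {\em Geom. Funct. Anal.} {\bf 6}.
\item Traonmilin, Y. and Gribonval, R. (2018). Stable recovery of low-dimensional cones in Hilbert spaces: one RIP to rule them all. {\em Appl. Comput. Harmon. Anal.} {\bf 45}.
\item van de Geer, S. (2008). High-dimensional generalized linear models and the Lasso. {\em Ann. Statist.} {\bf 36}.
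\item Wenocur, R. and Dudley, R. (1981). Some special Vapnik--Chervonenkis classes. {\em Discrete Math.} {\bf 33}.
\item Zhang, Y., Wainwright, M. and Jordan, M. (2014). Lower bounds on the performance of polynomial-time algorithms for sparse linear regression. {\em Proc. COLT}; arXiv:1402.1918.
\item Zhang, Y., Wainwright, M. and Jordan, M. (2017). Optimal prediction for sparse linear models? Lower bounds for coordinate-separable M-estimators. {\em Electron. J. Stat.} {\bf 11}; arXiv:1503.03188.
\end{list}

\end{document}
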